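\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]

\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm tr}}
\def\sW{\mathscr{W}}
\def\sS{\mathscr{S}}
\def\sH{\mathscr{H}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\fa{\mathfrak{a}}
\def\fo{\mathfrak{o}}
\def\bn{\mathbf{n}}
\def\bfm{\mathbf{m}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ho{\mathbin{\widehat{\otimes}}}

\title{Faithful Whittaker models of theta lifts on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Cheng proved that Watanabe's theta integral maps the Whittaker model of a generic representation $\pi$ of $\GL_n$ onto that of $\pi\times1$, provided that $\pi\times1$ is irreducible. We determine the image without this hypothesis, over every local field of characteristic zero, and show that the integral is injective on the big theta lift. The result extends to the pairs $(\GL_n,\GL_m)$ with $m>n$, and to degenerate Whittaker models of a class of representations containing all irreducible unitary ones. We deduce propagation formulas for every $K$-type. An example shows that injectivity can fail for other irreducible representations.
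\end{abstract}
\maketitle

\section{Introduction}

A propagation formula writes a Whittaker function on a general linear group as an integral of a Whittaker function of smaller rank. Such formulas are a basic tool for evaluating local zeta integrals in arbitrary rank. In the spherical Archimedean case they appear in the work of Givental \cite{Giv} and Ishii--Stade \cite{IS}. For principal series they come from Jacquet's Godement sections \cite[\S\,7]{Jac}, which were used by Ishii--Miyazaki \cite{IM} for minimal $K$-types and by Humphries \cite{Hum} for newforms.

Chen and Cheng \cite{CC} obtained these formulas from the dual pair $(\GL_n,\GL_{n+1})$. They take an irreducible generic representation $\pi$ such that $\pi\times1$ is irreducible, and show that an integral of Watanabe \cite{Wat} carries the Whittaker model of $\pi$ onto that of $\pi\times1$. Over an Archimedean field, they also show that a joint harmonic carries the minimal $K$-type to the minimal $K$-type. The irreducibility hypothesis cannot simply be deleted. For $\pi=|\cdot|\times|\cdot|^{-1}$ over $\R$, the image is larger than the Whittaker models of $\pi\times1$ and $1\times\pi$ put together (\S\,\ref{SS:reducible}).

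The big theta lift has been studied as an abstract representation by Fang--Sun--Xue \cite{FSX} in equal rank, by Chen--Li--Long--Tang--Zou \cite{CLLTZ} and Droschl \cite{Dro} over non-Archimedean fields, and by Geng--Wu \cite{GW} over Archimedean fields. In particular, the lift of an irreducible $\pi$ to $\GL_m$ is known when $L(s,\pi)$ or $L(s,\pi^\vee)$ is holomorphic at $(m-n+1)/2$. These works rest on filtrations of the Weil representation, as in M\'{\i}nguez \cite{Min}, and we borrow that method in \S\,\ref{SS:abstract}. The question treated here is whether the explicit integral detects the whole lift, and which functions it produces in each $K$-type.

\subsection{Main results}

Let $F$ be a local field of characteristic zero, $G_n=\GL_n(F)$ and $\nu=|\det|_F$. For an essentially square-integrable representation $\delta$ of $G_b$, the Speh representation $u(\delta,r)$ is the unique irreducible subrepresentation of
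\begin{equation}\label{E:Speh}
\delta\nu^{(1-r)/2}\times\delta\nu^{(3-r)/2}\times\cdots\times\delta\nu^{(r-1)/2}.
\end{equation}
Its \emph{exponent} is the real number $e(\delta)$ for which $\delta\nu^{-e(\delta)}$ is unitary. The trivial representation of $G_k$ is $1_k=u(1,k)$.

A \emph{datum} for $G_n$ is a finite multiset $\fa=\{u(\delta_i,r_i)\}$, where $\delta_i$ is a representation of $G_{b_i}$ and $\sum b_ir_i=n$. Let $I(\fa)$ be the product of its members in order of decreasing exponents. The partition of $\fa$ is
\[
\bn=(n_1,n_2,\dots),\qquad n_j=\sum_{r_i\ge j}b_i.
\]
Let $\psi_\bn$ be the character of the upper unipotent group $N_n$ which is generic on the diagonal blocks of sizes $n_j$ and trivial outside them. We call $\fa$ generic if all $r_i=1$. Then $\bn=(n)$ and $I(\fa)$ is a standard module.

The representations $I(\fa)$ include all irreducible generic representations and all irreducible unitary representations \cite{Tad,Vog86}. They also include the Whittaker model of every product of irreducible generic representations, taken in any order (Lemma \ref{L:type}).

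Fix $k\ge\max_ir_i$ and put $m=n+k$. Pad $\bn$ with zeros to length $k$. If the index $i\le n$ lies in the $j$-th block of $\bn$, put $p(i)=i+j-1$. Define
\begin{align*}
Y&=\{y\in M_{n,m}(F)\mid y_{i,p(i)}=1,\ y_{ij}=0\text{ for }j<p(i)\},\\
\psi_Y(y)&=\psi\Bigl(\sum_iy_{i,p(i)+1}\Bigr).
\end{align*}
Let $\omega$ be the Weil representation of $G_n\times G_m$ on $\sS=\sS(M_{n,m}(F))$, and set
\begin{equation}\label{E:integral}
\cW_{\varphi\otimes W}(g)=\int_{N_n\backslash G_n}\Bigl(\int_Y\omega(h,g)\varphi(y)\psi_Y^{-1}(y)\,dy\Bigr)W(h)\,dh.
\end{equation}
For $k=1$ this is Watanabe's integral. In general it adds a column to the partition, as does the transfer of Gomez--Zhu \cite{GZ} for pairs of type~I.

\begin{thm}[Proposition \ref{P:faithful} and Theorem \ref{T:iso}]\label{T:A}
Let $\fa$ be any datum.
\begin{itemize}
\item[(1)] Up to scalars, $I(\fa)$ has exactly one non-zero $\psi_\bn$-functional. The associated map from $I(\fa)$ onto a space $\sW(\fa)$ of functions on $G_n$ is injective.
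\item[(2)] For every $k\ge\max_ir_i$, the integral \eqref{E:integral} converges and induces an isomorphism of representations of $G_m$
\[
\bigl(\sS\ho\sW(\fa)\bigr)_{G_n}\overset{\sim}{\longrightarrow}\sW(\fa+1_k).
\]
\end{itemize}
\end{thm}

For example, write an irreducible generic $\pi$ as $\pi_+\times\pi_-$, where $\pi_+$ collects the factors of positive exponent. Then Watanabe's integral identifies the big theta lift with the Whittaker model of $\pi_+\times1\times\pi_-$. When $\pi\times1$ is irreducible, the assertion about the image is \cite[Theorem 1.1]{CC}.

Part (1) for generic data is due to Jacquet--Shalika \cite{JS} and Jacquet \cite{Jac}, and is an input to our proof. For non-Archimedean $F$, the case of supercuspidal $\delta_i$ follows from Zelevinsky's work \cite{Zel}; see also \cite{LM}.

Now let $\Upsilon$ be an irreducible representation of the maximal compact subgroup $K_m$, and let $\tau$ be a finite-dimensional representation of $K_n$. A \emph{test function of type} $(\tau,\Upsilon)$ is a Schwartz function $\varphi:M_{n,m}(F)\to\Hom(\Upsilon,\tau)$ such that $\varphi(\kappa x\kappa')=\tau(\kappa)\varphi(x)\Upsilon(\kappa')$. For $W\in\Hom_{K_n}(\tau,\sW(\fa))$ and $v\in\Upsilon$, put
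\begin{equation}\label{E:propagation}
\begin{split}
\cP_\varphi W(v;g)=|\det g|_F^{n/2}\int_{T_n^+}\int_Y&W\bigl(\varphi(t^{-1}yg)v;t\bigr)\psi_Y^{-1}(y)\\
&\times\delta_{B_n}^{-1}(t)|\det t|_F^{-m/2}\,dy\,dt.
\end{split}
\end{equation}
In \S\,\ref{SS:harmonics} we define a space $\sH\subset\sS$ of harmonics. We also define a test function $\varphi^N_\Upsilon$ of type $(\Upsilon^{K_k},\Upsilon)$ for each integer $N\ge0$. For Archimedean $F$, it is a harmonic multiplied by $\det(x\,{}^t\bar x)^N$.

\begin{thm}[Theorem \ref{T:types}]\label{T:B}
Let $\fa$ and $k$ be as above, and let $\Upsilon$ be arbitrary.
\begin{itemize}
\item[(1)] The space $\Hom_{K_m}(\Upsilon,\sW(\fa+1_k))$ is spanned by the $\cP_\varphi W$, where $\tau$ is irreducible and $\varphi$ has entries in $\sH$.
\item[(2)] For all sufficiently large $N$, the function $\varphi_\Upsilon^N$ gives a surjection
\[
\Hom_{K_n}\bigl(\Upsilon^{K_k},\sW(\fa)\bigr)\longrightarrow\Hom_{K_m}\bigl(\Upsilon,\sW(1_k\times I(\fa))\bigr).
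\]
It is bijective if $1_k\times I(\fa)$ is irreducible, or if no exponent of $\fa$ is positive.
\end{itemize}
\end{thm}

Part (1) yields \cite[Theorem 1.2]{CC} without irreducibility (Corollary \ref{C:minimal}). Part (2) deals with the multiplicities mentioned in \cite[Remark 4.1(3)]{CC}. It also reaches every $K$-type of every irreducible generic representation over an Archimedean field, including those induced from discrete series alone (\S\,\ref{SS:reducible}).

\begin{rmk}
One might hope that \eqref{E:integral} is injective on the big theta lift of every irreducible representation for which it is defined. This is false: Proposition \ref{P:counter} gives a counterexample for $(\GL_4,\GL_6)$. We do not determine the kernel for representations other than the $I(\fa)$.
\end{rmk}

In \S\,\ref{S:notation} we fix notation and state the known results that we use. Theorem \ref{T:A} is proved in \S\,\ref{S:theta} and Theorem \ref{T:B} in \S\,\ref{S:propagation}. Explicit formulas and the counterexample are given in \S\,\ref{S:examples}.

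\section{Notation}\label{S:notation}

\subsection{}
Fix a non-trivial additive character $\psi$ of $F$ and the self-dual measure. If $F$ is Archimedean, put $c_F=[F:\R]$, $\psi(x)=e^{2\pi\sqrt{-1}\,c_F{\rm Re}\,x}$ and $F^+=\R_{>0}$. Otherwise let $\fo$ be the ring of integers, $\varpi$ a uniformizer and $F^+=\varpi^{\mathbb Z}$. Let $B_n$ be the upper triangular Borel subgroup, and $T_n^+$ the group of diagonal matrices with entries in $F^+$. The standard maximal compact subgroup $K_n$ has volume one. Parabolic subgroups are block upper triangular, and $\times$ denotes normalized induction.

\subsection{}
Representations are smooth. For Archimedean $F$ they are Fr\'echet of moderate growth, maps are continuous, and $\ho$ is the completed projective tensor product. By the Casselman--Wallach theorem \cite[Chapter 11]{Wal}, an intertwining map from an admissible representation of finite length is surjective as soon as its image is dense. We write $V_G$ for the largest Hausdorff quotient of $V$ on which $G$ acts trivially.

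Let $\pi^\iota(g)=\pi({}^tg^{-1})$. Then $(\pi_1\times\pi_2)^\iota\cong\pi_2^\iota\times\pi_1^\iota$ and $u(\delta,r)^\iota\cong u(\delta^\vee,r)$. A product of irreducible unitary representations is irreducible \cite{Ber,Bar}, so $I(\fa)$ does not depend on the order of factors with equal exponents.

\subsection{}
For a composition $\bn$ of $n$, a $\psi_\bn$-functional on $\pi$ is an element $\lambda\in\Hom_{N_n}(\pi,\psi_\bn)$. It is \emph{faithful} if the map $v\mapsto(g\mapsto\lambda(\pi(g)v))$ is injective. In that case it is non-zero on every non-zero subrepresentation. We use three known facts.

\medskip\noindent
{\bf (F1)} A standard module has a faithful Whittaker functional (\cite{JS}, \cite[\S\,2]{Jac}). The irreducible generic representations are the irreducible standard modules \cite{Zel,Vog78}.

\medskip\noindent
{\bf (F2)} Let $\pi$ be the product, in any order, of the members of a datum with partition $\bn$. For each rearrangement $\bn'$ of $\bn$, the space of $\psi_{\bn'}$-functionals on $\pi$ has dimension at most one. Moreover, at most one term of a Jordan--H\"older series of $\pi$ has a non-zero $\psi_{\bn'}$-functional for some $\bn'$.

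Here is how (F2) follows from the literature. By Gomez--Gourevitch--Sahi \cite{GGS}, each of these spaces of functionals embeds in the space of generalized Whittaker functionals of the nilpotent orbit $\bn$. They also show that the latter space is an exact functor on representations with wave front set in the closure of this orbit, and is computed by iterated derivatives. For non-Archimedean $F$, its value on $\pi$ is one-dimensional \cite{Zel,MW}. For Archimedean $F$, the same holds when all members of the datum are characters \cite{AGS}. Finally, a Speh representation of $\GL_{2r}(\R)$ built from a discrete series is a constituent of a product of two characters of $\GL_r(\R)$ \cite{SS}, and this product has the same partition $(2^r)$.

When such a $\pi$ has a non-zero $\psi_\bn$-functional $\lambda$, we write $\sW(\pi)$ for the space of functions $g\mapsto\lambda(\pi(g)v)$. We put $\sW(\fa)=\sW(I(\fa))$.

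\medskip\noindent
{\bf (F3)} Let $\sigma$ be an irreducible representation of $G_d$ which is a subquotient of a product of essentially square-integrable representations with exponents at most $c$. Let $P$ be the parabolic subgroup of type $(d-l,l)$, where $1\le l\le d$, and put $z(a)={\rm diag}(I_{d-l},aI_l)$. Suppose that a non-zero functional $\lambda$ on $\sigma$ is invariant under the unipotent radical of $P$, and that for some $\gamma\in\R$
\[
\lambda\circ\sigma(z(a))=\delta_P^{1/2}(z(a))|a|_F^\gamma\,\lambda\qquad(a\in F^+).
\]
Then $\gamma\le lc$. This is the usual bound on exponents of Jacquet modules by the growth of matrix coefficients; see \cite{CM} and \cite[Chapters IV and XI]{BW}.

\section{Theta correspondence}\label{S:theta}

\subsection{Type II dual pairs}
Let $k\ge1$ and $m=n+k$. The Weil representation is
\[
\omega(h,g)\varphi(x)=|\det h|_F^{-m/2}|\det g|_F^{n/2}\varphi(h^{-1}xg).
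\]
For a representation $\pi$ of $G_n$, put $\Theta_k(\pi)=(\sS\ho\pi)_{G_n}$. For irreducible $\pi$ this is the big theta lift of $\pi^\vee$, and for $n=0$ it is $1_k$. The Fourier transform intertwines $\omega(h,g)$ with $\omega({}^th^{-1},{}^tg^{-1})$. Hence
\begin{equation}\label{E:Fourier}
\Theta_k(\pi^\iota)\cong\Theta_k(\pi)^\iota.
\end{equation}

\subsection{Abstract theta lifts}\label{SS:abstract}
We need only an upper bound for $\Theta_k(I(\fa))$. The argument follows \cite{Min,FSX}. Compare \cite[Proposition 5.1]{GW}, which treats an essentially square-integrable $\sigma$ in all homological degrees.

\begin{lm}\label{L:singular}
Let $\sigma$ be as in {\rm(F3)}, with $d\le n$ and $c<(k+1)/2$. Let $T$ be a bilinear form on $\sS(M_{d,m}(F))\times\sigma$, continuous if $F$ is Archimedean, such that
\[
T\bigl(\varphi(h^{-1}\,\cdot\,),\sigma(h)v\bigr)=|\det h|_F^{(k+d)/2}\,T(\varphi,v)\qquad(h\in G_d).
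\]
If every $T(\cdot,v)$ is supported on the matrices of rank less than $d$, then $T=0$.
\end{lm}

\begin{proof}
Suppose that $T\ne0$. Let $j<d$ be the largest rank of a matrix in its support, and put $l=d-j$. On the open set of matrices of rank at least $j$, the form $T$ is non-zero and is supported on the closed submanifold $X_j$ of matrices of rank $j$.

If $F$ is Archimedean, continuity shows that $T$ has a finite transversal order $q$ along $X_j$. Its leading symbol is a non-zero form on $C_c^\infty(X_j,\mathcal E)\times\sigma$ with the same equivariance, where $\mathcal E$ is the $q$-th symmetric power of the complexified conormal bundle. If $F$ is non-Archimedean, take $q=0$ and $\mathcal E$ trivial.

Let $P$ be of type $(j,l)$. Then $X_j=G_d\times_PX_j'$, where $X'_j\subset X_j$ consists of the matrices whose last $l$ rows vanish. Frobenius reciprocity gives a non-zero $P$-invariant functional on
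\[
C_c^\infty(X_j',\mathcal E)\otimes\sigma\otimes\nu^{-(k+d)/2}\delta_P^{-1}.
\]
The normal space at $x\in X_j'$ is $\Hom(\ker x,F^d/F^j)$. So the unipotent radical of $P$ acts trivially on the first factor, and $z(a)$ acts on it by $a^{-q}$. Also $\delta_P(z(a))=|a|_F^{-jl}$. Fixing a suitable vector in the first factor, we get a functional $\lambda$ as in (F3) with
\[
|a|_F^\gamma=a^q|a|_F^{l(k+d)/2-jl/2}=a^q|a|_F^{l(k+l)/2}.
\]
Thus $\gamma\ge l(k+1)/2>lc$, a contradiction.
\end{proof}

\begin{prop}\label{P:reduction}
Let $\pi_0$ and $\sigma$ be representations of finite length of $G_{n-d}$ and $G_d$, and assume that $\Theta_k(\pi_0)$ has finite length. There is a natural map
\[
\Theta_k(\pi_0)\times\sigma\longrightarrow\Theta_k(\pi_0\times\sigma).
\]
It is surjective if $\sigma$ is as in Lemma \ref{L:singular}.
\end{prop}

\begin{proof}
Let $P=(G_{n-d}\times G_d)U$. By Shapiro's lemma \cite[Theorem 7.5]{CS},
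\[
\Theta_k(\pi_0\times\sigma)=\cV_P,\qquad\cV=\sS\ho\pi_0\ho\sigma\otimes\delta_P^{-1/2}.
\]
Let $X^\circ$ be the open set of matrices whose last $d$ rows are linearly independent. Let $\cV^\circ\subset\cV$ be the subspace of Schwartz functions on $X^\circ$.

The group $G_dU$ acts freely and properly on $X^\circ$. The quotient is a vector bundle over the Grassmannian of $d$-planes, with fibre $M_{n-d,m-d}(F)$. Integration over $G_dU$ therefore identifies the coinvariants of $\cV^\circ$ under this group with an induced representation. Explicitly, $\Phi\in\cV^\circ$ is sent to
\begin{equation}\label{E:Z}
\begin{split}
Z(\Phi)(g)(y)=|\det g|_F^{n/2}\int_{G_d}\int_{M_{n-d,d}(F)}&\sigma(h)\,\Phi\left(\begin{pmatrix}y&z\\0&h^{-1}\end{pmatrix}g\right)\\
&\times|\det h|_F^{-(k+d)/2}\,dz\,dh.
\end{split}
\end{equation}
Changes of variables show that $Z(\Phi)$ lies in $(\omega'\ho\pi_0)\times\sigma$, where $\omega'$ is the Weil representation of $G_{n-d}\times G_{m-d}$, and that $Z$ is $G_{n-d}\times G_m$-equivariant. Taking $G_{n-d}$-coinvariants gives $(\cV^\circ)_P\cong\Theta_k(\pi_0)\times\sigma$. The required map is $(\cV^\circ)_P\to\cV_P$.

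For surjectivity it suffices to show that a $P$-invariant functional on $\cV$ which vanishes on $\cV^\circ$ is zero. Evaluate it on $\varphi_1\otimes\varphi_2\otimes v_0\otimes v$, where $\varphi_1$ is a function of the first $n-d$ rows and $\varphi_2$ of the last $d$ rows. For fixed $\varphi_1$ and $v_0$ we obtain a form as in Lemma \ref{L:singular}, because $m-(n-d)=k+d$. This form is zero, and so is the functional.
\end{proof}

\begin{cor}\label{C:bound}
If $k\ge\max_ir_i$, then $\Theta_k(I(\fa))$ is a quotient of $I(\fa+1_k)$.
\end{cor}

\begin{proof}
We use induction on the number of members of $\fa$. Write $I(\fa)=I(\fa_0)\times\sigma$ with $\sigma=u(\delta,r)$. Suppose first that $e(\delta)\le0$. By \eqref{E:Speh}, Lemma \ref{L:singular} applies with $c=(k-1)/2$. We get surjections
\[
I(\fa+1_k)=I(\fa_0+1_k)\times\sigma\longrightarrow\Theta_k(I(\fa_0))\times\sigma\longrightarrow\Theta_k(I(\fa)).
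\]
If $e(\delta)>0$, then all exponents are positive. Apply the first case to $I(\fa)^\iota$ and use \eqref{E:Fourier}.
\end{proof}

\subsection{Faithful Whittaker functionals}
Let $S_1,\dots,S_r$ be standard modules of $G_{d_1},\dots,G_{d_r}$, with Whittaker functionals $\lambda_j$. Then
\begin{equation}\label{E:evaluation}
f\longmapsto(\lambda_1\otimes\cdots\otimes\lambda_r)(f(1))
\end{equation}
is a faithful $\psi_{(d_1,\dots,d_r)}$-functional on $S_1\times\cdots\times S_r$. Indeed, the translates of $\lambda_j$ separate the points of $S_j$ by (F1). Their tensor products then separate the points of $S_1\ho\cdots\ho S_r$, the spaces being nuclear in the Archimedean case.

We will embed $I(\fa)$ in such a product. The main step compares two orderings of one partition.

\begin{lm}\label{L:exchange}
Let $\sigma=u(\delta,r)$ with $r\ge2$, and put $\delta^\flat=\delta\nu^{(1-r)/2}$ and $\sigma'=u(\delta\nu^{1/2},r-1)$. Let $S$ be a standard module whose exponents are at most $e(\delta)$. Let $S^+$ be the standard module obtained by adding the factor $\delta^\flat$ to $S$. Then $\sigma\times S$ embeds in $S^+\times\sigma'$.
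\end{lm}

\begin{proof}
We first construct a non-zero map. Since \eqref{E:Speh} has a unique irreducible subrepresentation, we have $\sigma\subset\delta^\flat\times\sigma'$. Write $S=S'\times S''$ with $S^+=S'\times\delta^\flat\times S''$. For $s\in\C$ consider
\[
\sigma\nu^s\times S\subset\delta^\flat\nu^s\times\sigma'\nu^s\times S'\times S''\longrightarrow S'\times\delta^\flat\nu^s\times S''\times\sigma'\nu^s.
\]
The arrow is a product of standard intertwining operators, each of which exchanges a factor twisted by $\nu^s$ with an untwisted one. In the compact picture it is meromorphic in $s$ and invertible for generic $s$ (see \cite[Chapter 10]{Wal} for Archimedean $F$). The leading Laurent coefficient of the composite at $s=0$ is thus a non-zero intertwining map
\[
A:\sigma\times S\longrightarrow S^+\times\sigma'.
\]

Let $\delta$ and $S$ be representations of $G_b$ and $G_d$. The partition of $\sigma\times S$ is $(b+d,b,\dots,b)$, with $r$ parts. By \eqref{E:Speh} and \eqref{E:evaluation}, the target of $A$ has a faithful $\psi_{(b+d,b,\dots,b)}$-functional. So an irreducible subrepresentation of the image of $A$ has a non-zero functional of this type.

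On the other hand,
\[
\sigma\times S\subset\delta\nu^{(1-r)/2}\times\cdots\times\delta\nu^{(r-3)/2}\times\bigl(\delta\nu^{(r-1)/2}\times S\bigr),
\]
and the last factor is a standard module by the hypothesis on $S$. Hence $\sigma\times S$ has a faithful $\psi_{(b,\dots,b,b+d)}$-functional. If $\ker A\ne0$, an irreducible subrepresentation of $\ker A$ has a non-zero functional of this second type. We would then have two different terms of a Jordan--H\"older series with such functionals, contrary to (F2).
\end{proof}

\begin{prop}\label{P:faithful}
For every datum $\fa$, the $\psi_\bn$-functionals on $I(\fa)$ form a line, and the non-zero ones are faithful.
\end{prop}

\begin{proof}
Put
\[
\fa^\flat=\{\delta_i\nu^{(1-r_i)/2}\},\qquad\fa'=\{u(\delta_i\nu^{1/2},r_i-1)\mid r_i\ge2\}.
\]
Then $\fa^\flat$ is a generic datum for $G_{n_1}$, and $\fa'$ has partition $(n_2,n_3,\dots)$. We claim that $I(\fa)$ embeds in $I(\fa^\flat)\times I(\fa')$.

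Write $I(\fa)=\sigma\times I(\fa_0)$ with $\sigma=u(\delta,r)$. By induction on the number of members,
\[
I(\fa)\subset\sigma\times I(\fa_0^\flat)\times I(\fa_0').
\]
The exponents of $\fa_0^\flat$ are at most $e(\delta)$. If $r=1$, the right-hand side is already $I(\fa^\flat)\times I(\fa')$. If $r\ge2$, Lemma \ref{L:exchange} embeds it in $I(\fa^\flat)\times\sigma'\times I(\fa_0')$, and $\sigma'\times I(\fa_0')=I(\fa')$. This proves the claim.

Iterating the claim, we embed $I(\fa)$ in a product of standard modules of $G_{n_1},G_{n_2},\dots$. So \eqref{E:evaluation} gives a faithful $\psi_\bn$-functional. It is unique up to scalars by (F2).
\end{proof}

The next lemma shows that generic data cover induced representations in arbitrary order.

\begin{lm}\label{L:type}
A product $\pi$ of irreducible generic representations has a standard module $S$ as a quotient. Consequently $\sW(\pi)=\sW(S)\cong S$.
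\end{lm}

\begin{proof}
By (F1), $\pi=\delta_1\times\cdots\times\delta_s$ with essentially square-integrable factors. Suppose that $e(\delta_i)<e(\delta_{i+1})$. If $\delta_i\times\delta_{i+1}$ is irreducible, exchange the two factors. This reduces the number of inversions. Otherwise its contragredient is a reducible standard module. By (F1), $\delta_i\times\delta_{i+1}$ then has a proper irreducible generic quotient, and passing to this quotient reduces the length of $\pi$. So the process ends with a standard module. The last assertion follows from (F1) and (F2).
\end{proof}

\subsection{Explicit theta lifts}
Let $k\ge\max_ir_i$. The partition of $\fa+1_k$ is $\bfm=(n_1+1,\dots,n_k+1)$. The numbers $p(i)$ are exactly the indices which do not end a block of $\bfm$. Hence $N_n\times N_m$ preserves $Y$ and its measure, and
\[
\psi_Y(vyu)=\psi_\bn(v)\psi_Y(y)\psi_\bfm(u)\qquad(v\in N_n,\ u\in N_m).
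\]
It follows that the integrand of the outer integral in \eqref{E:integral} is left $N_n$-invariant, and that $\cW_{\varphi\otimes W}(ug)=\psi_\bfm(u)\cW_{\varphi\otimes W}(g)$.

\begin{lm}\label{L:nonzero}
Each of the two integrals in \eqref{E:integral} converges absolutely, and $\varphi\otimes W\mapsto\cW_{\varphi\otimes W}(1)$ defines a $\psi_\bfm$-functional on $\Theta_k(I(\fa))$. It is non-zero on some $\varphi\otimes W$ with $\varphi$ compactly supported in the matrices of rank $n$.
\end{lm}

\begin{proof}
We may take $g=1$. For $h=t\kappa$ with $t\in T_n^+$ and $\kappa\in K_n$, the inner integral equals
\[
\prod_i|t_i|_F^{m/2-p(i)}\cdot\widetilde\varphi_\kappa(t_1^{-1},\dots,t_n^{-1};t_1,\dots,t_n).
\]
Here $\widetilde\varphi_\kappa\in\sS(F^{2n})$ is obtained from $\omega(\kappa,1)\varphi$ as follows. In row $i$, set the entries to the left of column $p(i)$ equal to zero, take the Fourier transform in column $p(i)+1$, and integrate out the entries further to the right. The expression is therefore rapidly decreasing in all $t_i^{\pm1}$, with bounds continuous in $\varphi$. For non-Archimedean $F$ it has compact support. Since $W$ has moderate growth, uniformly in terms of a seminorm on $I(\fa)$, we get convergence and continuity. Invariance under $G_n$ is clear.

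The map $(h,y)\mapsto h^{-1}y$ identifies $N_n\backslash(G_n\times Y)$ with the locally closed submanifold of matrices of rank $n$ whose row echelon form has its pivots in the columns $p(i)$. On this submanifold $W(h)\psi_Y^{-1}(y)$ is a continuous function, which is non-zero if $W\ne0$. Take for $\varphi$ a non-negative bump function concentrated near a point where this function does not vanish.
\end{proof}

\begin{thm}\label{T:iso}
If $k\ge\max_ir_i$, the integral \eqref{E:integral} induces an isomorphism $\Theta_k(I(\fa))\cong\sW(\fa+1_k)$.
\end{thm}

\begin{proof}
Compose the surjection $I(\fa+1_k)\to\Theta_k(I(\fa))$ of Corollary \ref{C:bound} with $\cW$. By Lemma \ref{L:nonzero}, the composite is the map attached to a non-zero $\psi_\bfm$-functional on $I(\fa+1_k)$. By Proposition \ref{P:faithful}, it is a bijection onto $\sW(\fa+1_k)$. So both maps are isomorphisms.
\end{proof}

\begin{rmk}
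Suppose that $I(\fa)$ is irreducible, and fix $0\ne W_0\in\sW(\fa)$. Then every element of $\sW(\fa+1_k)$ is a single integral $\cW_{\varphi\otimes W_0}$. Indeed, $\sW(\fa)=\sS(G_n)W_0$ (\cite[\S\,11.8]{Wal} for Archimedean $F$). So every element of $\sS\ho\sW(\fa)$ has the form $\int\varphi_h\otimes hW_0\,dh$, where $h\mapsto\varphi_h$ is a Schwartz function. Its class in the coinvariants is that of $\bigl(\int\omega(h^{-1},1)\varphi_h\,dh\bigr)\otimes W_0$.
\end{rmk}

\section{Propagation formula}\label{S:propagation}

\subsection{Whittaker functions of a given $K$-type}
Let $\varphi$ be a test function of type $(\tau,\Upsilon)$, and let $W\in\Hom_{K_n}(\tau,\sW(\fa))$. For $v\in\Upsilon$ put
\begin{equation}\label{E:tensor}
\Phi_v(x)=W(\varphi(x)v).
\end{equation}
This is a $K_n$-invariant element of $\sS\otimes\sW(\fa)$, and $v\mapsto\Phi_v$ is $K_m$-equivariant. By the Iwasawa decomposition, $\cW_{\Phi_v}(g)$ is the integral \eqref{E:propagation}. Thus Theorem \ref{T:iso} gives
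\[
\cP_\varphi W\in\Hom_{K_m}(\Upsilon,\sW(\fa+1_k)).
\]

\subsection{Harmonics}\label{SS:harmonics}
Suppose that $F$ is Archimedean, and put $\varphi_0(x)=e^{-c_F\pi\,\tr(x{}^t\bar x)}$. A polynomial in the real coordinates of $x$ is \emph{harmonic} if it is killed by all operators $\sum_j\partial^2/\partial x_{ij}\partial\bar x_{i'j}$. Let $\sH$ be the space of products of $\varphi_0$ with harmonic polynomials. The harmonic polynomials of a given $K_m$-type are homogeneous of a single degree \cite{KV}.

If $F$ is non-Archimedean, fix $c\ge1$ such that $\Upsilon$ is trivial on the group $K_m(c)=1+\varpi^cM_m(\fo)$. Let $\sH$ consist of the functions supported on $M_{n,m}(\fo)$ and invariant under translation by $\varpi^cM_{n,m}(\fo)$.

In both cases the $\Upsilon$-isotypic part of $\sH$ is finite-dimensional and independent of $\fa$. The next lemma is a version of Howe's generation argument \cite{How}.

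\begin{lm}\label{L:generate}
If $F$ is Archimedean, $\sH$ generates the space of all polynomial multiples of $\varphi_0$ under the Lie algebra of $G_n$. Otherwise, $\sH$ generates $\sS^{K_m(c)}$ under $G_n$.
\end{lm}

\begin{proof}
In the first case, every homogeneous polynomial is the sum of a harmonic one and a homogeneous element of the ideal generated by the entries of $x\,{}^t\bar x$. For a Hermitian matrix $X$ and a polynomial $f$,
\[
\omega(X)(f\varphi_0)=2c_F\pi\,\tr(Xx\,{}^t\bar x)f\varphi_0+f'\varphi_0,\qquad\deg f'\le\deg f.
\]
The assertion follows by induction on the degree.

In the second case, a function in $\sS^{K_m(c)}$ is invariant under translation by $L_0^m$ for some lattice $L_0\subset F^n$. It is therefore a linear combination of characteristic functions of sets
\[
xK_m(c)+L_0^m=x+(\varpi^cL)^m,\qquad L=x\fo^m+\varpi^{-c}L_0.
\]
Such a set lies in $L^m$. If $L=h\fo^n$, its characteristic function lies in $\omega(h,1)\sH$.
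\end{proof}

We now define $\varphi_\Upsilon^N$. Embed $K_k\times K_n$ block diagonally in $K_m$, and put $\varepsilon=(0_{n,k},I_n)$. Let ${\rm pr}:\Upsilon\to\Upsilon^{K_k}$ be the orthogonal projection. The formula
\begin{equation}\label{E:zonal}
\mathsf p(\varepsilon\kappa)={\rm pr}\circ\Upsilon(\kappa)\qquad(\kappa\in K_m)
\end{equation}
defines a $K_n\times K_m$-equivariant function on $\varepsilon K_m$. For non-Archimedean $F$, let $\varphi_\Upsilon^N$ be its extension by zero, for every $N$.

For Archimedean $F$, the function \eqref{E:zonal} is $K_m$-finite, so it is the restriction of a polynomial. Since $x\,{}^t\bar x$ is constant on $\varepsilon K_m$, the polynomial can be taken harmonic. By averaging, it can also be taken equivariant. Fix such an extension $\mathsf p$ and put
\[
\varphi^N_\Upsilon(x)=\det(x\,{}^t\bar x)^N\,\mathsf p(x)\,\varphi_0(x).
\]

\subsection{The formulas}

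\begin{thm}\label{T:types}
Assertions {\rm(1)} and {\rm(2)} of Theorem \ref{T:B} hold for every datum $\fa$, every $k\ge\max_ir_i$ and every $\Upsilon$.
\end{thm}

\begin{proof}
Write $\pi=\sW(\fa)$.

(1) By Theorem \ref{T:iso}, the $\Upsilon$-isotypic part of $\Theta_k(\pi)$ is finite-dimensional. By density, it is spanned by classes of tensors $\varphi\otimes w$, with $w$ a $K_n$-finite vector and $\varphi$ in the space described in Lemma \ref{L:generate}. In the coinvariants we may move the action of $G_n$, or of its Lie algebra, from $\varphi$ to $w$. So we may take $\varphi\in\sH$.

Averaging over $K_n$ and using complete reducibility, we see that every element of $\Hom_{K_m}(\Upsilon,\Theta_k(\pi))$ lifts to $\Hom_{K_m}(\Upsilon,(\sH\otimes\pi)^{K_n})$. The latter space is spanned by the maps \eqref{E:tensor} with $\tau$ irreducible. Now apply Theorem \ref{T:iso}.

(2) Let $\jmath:1_k\times\pi\to\Theta_k(\pi)$ be the map of Proposition \ref{P:reduction} for $d=n$. By Lemma \ref{L:nonzero}, $\cW\circ\jmath$ is non-zero. So by (F2) it is the natural surjection onto $\sW(1_k\times\pi)$. It is injective if $1_k\times\pi$ is irreducible. It is also injective if no exponent of $\fa$ is positive, by Proposition \ref{P:faithful}.

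Evaluation at the identity gives
\[
\Hom_{K_m}(\Upsilon,1_k\times\pi)=\Hom_{K_n}(\Upsilon^{K_k},\pi).
\]
Form $\Phi_v$ from $W$ and $\varphi_\Upsilon^N$. It suffices to prove two statements for large $N$:
\begin{itemize}
\item[(a)] the integral $Z(\Phi_v)$ of \eqref{E:Z} converges, and $\cW_{\Phi_v}=\cW\circ\jmath(Z(\Phi_v))$;
\item[(b)] the map $W\mapsto(v\mapsto Z(\Phi_v)(1))$ is an automorphism of the finite-dimensional space $\Hom_{K_n}(\Upsilon^{K_k},\pi)$.
\end{itemize}
We have
\begin{equation}\label{E:B}
Z(\Phi_v)(1)=\int_{G_n}\pi(h^{-1})W\bigl(\varphi_\Upsilon^N(h\varepsilon)v\bigr)|\det h|_F^{m/2}\,dh.
\end{equation}
For non-Archimedean $F$, the function $\Phi_v$ lies in $\cV^\circ$, and \eqref{E:B} is an integral over $K_n$ with value $W({\rm pr}\,v)$. This proves (a) and (b).

Let $F$ be Archimedean. Since $\pi$ has moderate growth, \eqref{E:B} converges absolutely for large $N$. Choose a smooth function $\chi$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $\eta>0$, the function
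\[
\Phi_{v,\eta}(x)=\chi\bigl(\eta^{-1}\det(x\,{}^t\bar x)\bigr)\Phi_v(x)
\]
lies in $\cV^\circ$, so it satisfies the identity in (a). As $\eta\to0$, it tends to $\Phi_v$ in every Schwartz seminorm involving fewer than $N$ derivatives. The bound in the proof of Lemma \ref{L:nonzero} involves a number of derivatives depending only on $\pi$. Hence $\cW_{\Phi_{v,\eta}}(g)\to\cW_{\Phi_v}(g)$ for large $N$. By dominated convergence, $Z(\Phi_{v,\eta})\to Z(\Phi_v)$ in the finite-dimensional $\Upsilon$-isotypic part of $1_k\times\pi$. This proves (a).

For (b), replace $h$ by $(N/c_F\pi)^{1/2}h$ in \eqref{E:B}. The polynomial $\mathsf p$ is homogeneous and the representation has a central character. So up to a non-zero scalar we obtain
\[
\int_{G_n}\pi(h^{-1})W(\mathsf p(h\varepsilon)v)\,|\det h|_F^{m/2}f(h)^N\,dh,\qquad f(h)=\prod_is_i^2e^{-s_i^2},
\]
where the $s_i$ are the singular values of $h$. The function $f$ attains its maximum exactly on $K_n$. It is also bounded by a constant times a negative power of $\max_i(s_i,s_i^{-1})$. Thus the probability measures proportional to $f^Ndh$ converge to the Haar measure of $K_n$, when tested against any continuous function of moderate growth. The normalized integral therefore tends to $W({\rm pr}\,v)$. So a scalar multiple of the map in (b) tends to the identity, and the map is invertible for large $N$.
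\end{proof}

\begin{cor}\label{C:minimal}
Let $F$ be Archimedean, $\fa$ generic and $k=1$. Let $\tau$ and $\Upsilon$ be the minimal $K$-types of $I(\fa)$ and $I(\fa+1_1)$. Let $\varphi$ be a non-zero joint harmonic of type $(\tau,\Upsilon)$, and let $W\ne0$. Then $\cP_\varphi W$ spans $\Hom_{K_{n+1}}(\Upsilon,\sW(\fa+1_1))$.
\end{cor}

\begin{proof}
The $K$-types do not change when the members of $\fa$ are twisted by powers of $\nu$. So the facts recalled in \cite[\S\,4]{CC} for the irreducible case still hold: $\tau$ and $\Upsilon$ have multiplicity one, they correspond in the joint harmonics, and $\tau$ has the least degree in Howe's sense among the $K$-types of $I(\fa)$.

Let $\tau'$ be a $K$-type of $I(\fa)$. A non-zero test function of type $(\tau',\Upsilon)$ with entries in $\sH$ has degree $\deg\Upsilon=\deg\tau\le\deg\tau'$. It therefore realizes $\tau'$ in its least degree, and is a joint harmonic. Hence $\tau'=\tau$ and the function is a multiple of $\varphi$. Now apply Theorem \ref{T:B}(1).
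\end{proof}

\section{Examples}\label{S:examples}

\subsection{Radial parts}
Let $F$ be Archimedean and $k=1$. All test functions used above have the form $\varphi=\mathsf f\varphi_0$ with $\mathsf f$ a polynomial, and the integral over $Y$ can be evaluated. Let $\nabla^2$ be the Euclidean Laplacian in the entries $x_{ij}$ with $j>i$. Let $\mathsf q(a,t)$ be the value of the polynomial $\exp(\nabla^2/4\pi c_F)\mathsf f$ when we substitute
\[
a_i/t_i\ \text{ for }{\rm Re}\,x_{ii},\qquad-\sqrt{-1}\,t_i/a_{i+1}\ \text{ for }{\rm Re}\,x_{i,i+1},
\]
and zero for the other real coordinates. In \eqref{E:propagation}, put $x_{ij}=y_{ij}a_j/t_i$ and complete the square. For $a\in T_{n+1}^+$ this gives
\begin{equation}\label{E:radial}
\begin{split}
\cP_\varphi W(v;a)=\delta_{B_{n+1}}^{1/2}(a)\int_{T_n^+}&\exp\Bigl(-c_F\pi\sum_{i=1}^n\Bigl(\frac{a_i^2}{t_i^2}+\frac{t_i^2}{a_{i+1}^2}\Bigr)\Bigr)\\
&\times W(\mathsf q(a,t)v;t)\,\delta_{B_n}^{-1/2}(t)\,dt.
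\end{split}
\end{equation}
The exponential is the kernel of \cite{Giv,IS}.

Since Theorem \ref{T:B}(1) has no irreducibility hypothesis, it can be iterated freely. Fix a $K_n$-type and the restrictions to $K_1$ of characters $\chi_1,\dots,\chi_n$ of $F^\times$. Twisting and applying \eqref{E:radial} repeatedly, we obtain a finite list of $n(n-1)/2$-fold integrals whose Laurent polynomial factors do not depend on the continuous parameters of the $\chi_i$. This one list spans the chosen $K$-type of $\sW(\{\chi_1,\dots,\chi_n\})$ for all values of those parameters, including the points of reducibility.

\subsection{Reducible lifts}\label{SS:reducible}
Let $F\ne\C$, and let $\pi=\nu\times\nu^{-1}$ on $G_2$. This representation is irreducible and generic, and $L(s,\pi)=L(s,\pi^\vee)$ has a pole at $s=1$. So neither \cite[Theorem 1.1]{CC} nor \cite[Theorem 1.4]{GW} applies. By Theorem \ref{T:A}, the image of Watanabe's integral is a faithful model of $\nu\times1\times\nu^{-1}$, and hence contains a non-zero spherical function. In contrast, the Whittaker functionals of $\pi\times1$ and $1\times\pi$ factor through representations induced from a character and a twisted discrete series of $G_2$. Their Whittaker models contain no non-zero spherical function.

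Now let $F$ be Archimedean, and let $\Pi$ be any irreducible generic representation of $G_{n+1}$. By Casselman's theorem, $\Pi$ is a quotient of a principal series. After a twist, we may write this principal series as $1\times J$. Let $S$ be the standard quotient of $J$ given by Lemma \ref{L:type}. By (F2),
\[
\sW(\Pi)=\sW(1\times J)=\sW(1\times S).
\]
So by Theorem \ref{T:B}(2), formula \eqref{E:radial} with $\varphi=\varphi_\Upsilon^N$ produces exactly the Whittaker functions of $\Pi$ of type $\Upsilon$. This holds even when $\Pi$ has no character among its factors.

\subsection{Failure of injectivity}
Write $\nu_2$ for the character $\nu$ of $G_2$.

\begin{prop}\label{P:counter}
Let $F$ be non-Archimedean, and let $\pi$ be the kernel of the surjection $I=\nu_2\times\nu_2^{-1}\to1_4$. Then $\pi$ is irreducible and has a non-zero $\psi_{(2,2)}$-functional. The integral \eqref{E:integral} with $\bn=(2,2)$ and $k=2$ is not injective on $\Theta_2(\pi)$.
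\end{prop}

\begin{proof}
The representation $I$ has length two \cite[\S\,4]{Zel}, so $\pi$ is irreducible. By Proposition \ref{P:faithful}, the functional on $I$ is non-zero on $\pi$. The integral on $\Theta_2(\pi)$ thus factors through $\Theta_2(I)$. Write $H_i(\rho)=H_i(G_4,\omega\otimes\rho)$ for smooth homology. In view of the exact sequence
\[
H_1(I)\longrightarrow H_1(1_4)\longrightarrow\Theta_2(\pi)\longrightarrow\Theta_2(I),
\]
it suffices to show that $H_1(I)=0$ and $H_1(1_4)\ne0$.

Over a non-Archimedean field, the proof of Proposition \ref{P:reduction} works in every degree. Consider the stratum where the last $d$ rows have rank $j<d$. Shapiro's lemma reduces its homology to that of the Levi subgroup of type $(n-d,j,d-j)$. By the computation in Lemma \ref{L:singular}, the central element $z(\varpi)$ acts there with finitely many generalized eigenvalues, none equal to $1$. So this stratum has no homology. On the open stratum, $G_dU$ acts freely and properly, so the homology is induced from that of the smaller dual pair. We remove $\nu_2^{-1}$ in this way, and then remove $\nu_2$ after a Fourier transform. This leaves the trivial group, so $H_1(I)=0$.

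Next, filter $\sS(M_{4,6}(F))$ by the rank $j$. For $j<4$, Shapiro's lemma leads to the parabolic subgroup of type $(j,4-j)$, where $z(a)$ acts by $|a|_F^{(4-j)(j-3)}$. So the strata with $j\le2$ have no homology. For $j=3$, the factor $G_1$ acts trivially, and $G_3$ acts freely and properly. Since $H_1(F^\times,\C)=\C$, the first homology of this stratum is a representation $J$ of $G_6$ induced from a character of the parabolic subgroup of type $(3,3)$. The open stratum contributes only $1_2\times1_4$, in degree zero. Hence
\[
H_1(1_4)=\ker(J\longrightarrow1_2\times1_4).
\]
The spaces of Iwahori-fixed vectors in $J$ and in $1_2\times1_4$ have dimensions $\binom63=20$ and $\binom62=15$. So the kernel is non-zero.
\end{proof}

\end{document}
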